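\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ob}{\overline{\beta}}
\title{On the densities of geometric-progression-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rankin found a set of integers of density $0.71974\ldots$ with no three terms in geometric progression. McNew showed that the supremum of the upper densities of such sets lies between $0.730027$ and $0.772059$. We improve both bounds, to $0.736$ and $0.765$. For sets which have an asymptotic density we reduce the upper bound from $0.772059$ to $0.7207$, so Rankin's construction is within $0.001$ of optimal. Together with a bound for integer ratios, this answers three questions of McNew. We also prove, for progressions of every length $k\ge3$, that the supremum of the asymptotic densities is strictly less than that of the upper densities.
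\end{abstract}
\maketitle

\section{Background}

By Roth's theorem \cite{Roth}, a set of positive integers with no three terms in arithmetic progression has density zero. The multiplicative analogue fails. Call $A\subset\N$ \emph{progression-free} if it contains no triple $(a,ar,ar^2)$ with $r>1$ rational. Write $d(A)$ and $\bar d(A)$ for its asymptotic and upper densities.

Let $A_3^*=\{0,1,3,4,9,\dots\}$ consist of the sums of distinct powers of $3$. Rankin \cite{Rankin} observed that the set $G_3^*$ of integers whose prime exponents all lie in $A_3^*$ is progression-free. Its density is
\[
d(G_3^*)=\prod_p\gamma_p=0.719745\ldots,\qquad
\gamma_p=\Big(1-\frac1p\Big)\prod_{i\ge0}\big(1+p^{-3^i}\big).
\]
Following McNew \cite{McNew}, put
\begin{align*}
\oa&=\sup\{\bar d(A): A\text{ is progression-free}\},\\
\alpha&=\sup\{d(A): A\text{ is progression-free and has a density}\},
\end{align*}
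and define $\ob$ and $\beta$ in the same way with only integer ratios forbidden.

The bound $\oa\le6/7$ is due to Riddell \cite{Riddell}; see also Brown and Gordon \cite{BG} and Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS}. Nathanson and O'Bryant \cite{NO} obtained $0.84948$, and O'Bryant \cite{OB} gave a general framework for such arguments. McNew \cite{McNew} proved that $\oa$ is effectively computable and established the following bounds, which are the best we know of.

\begin{theorem}[McNew]
$0.730027<\oa<0.772059$.
\end{theorem}

For integer ratios he showed that $\beta>0.72195$ and $0.8184<\ob<0.8193$; see \cite{McNew,McNew2}. We know of no earlier upper bounds for $\alpha$ and $\beta$ other than those for $\oa$ and $\ob$. Our first result improves McNew's theorem at both ends.

\begin{theorem}\label{main}
$0.736<\oa<0.765$.
\end{theorem}

McNew's lower bound shows that $\oa$ exceeds the density of Rankin's set. The next result shows that $\oa$ exceeds the density of every progression-free set, by more than $0.015$.

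\begin{theorem}\label{natural}
$\alpha<0.7207$ and $\beta<0.7356$. The same bounds hold for upper logarithmic density, and hence for lower density.
\end{theorem}

The interval known to contain $\alpha$ thus shrinks from length $0.052$ to less than $0.001$. Comparing the bounds above gives the order of all four constants.

\begin{corollary}
$\alpha<\beta<\oa<\ob$.
\end{corollary}

McNew \cite[Section 7]{McNew} asked whether $\alpha<\oa$, whether $\beta<\ob$, and whether $\alpha<\beta$. All three answers are therefore yes. The first two inequalities persist for longer progressions. We use a superscript $(k)$ when the forbidden progressions have $k$ terms.

\begin{theorem}\label{allk}
For every $k\ge3$ we have $\alpha^{(k)}<\oa^{(k)}$ and $\beta^{(k)}<\ob^{(k)}$.
\end{theorem}

Section \ref{smooth} recalls McNew's reduction to smooth numbers and the three tables he computed. Section \ref{lower} obtains the lower bound for $\oa$ by combining these tables. The upper bound, in Section \ref{upper}, uses new configurations involving primes beyond the range of the tables. Section \ref{computing} reduces the time needed to compute $\oa$. Theorems \ref{natural} and \ref{allk} are proved in Sections \ref{density} and \ref{longer} and do not depend on McNew's tables.

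\section{Smooth Numbers}\label{smooth}

Let $S^s$ be the set of $s$-smooth numbers and $S^s_x=S^s\cap[1,x]$. Let $h_s(x)$ be the size of the largest progression-free subset of $S^s_x$, and let $J_s$ be the set of integers at which $h_s$ increases. Put
\[
I_s=\sum_{n\in J_s}\frac1n=\int_1^\infty\frac{h_s(x)}{x^2}\,dx,
\qquad W_s=\sup_F\sum_{n\in F}\frac1n,
\]
where $F$ runs over the progression-free subsets of $S^s$. Finally, let
\[
\theta_s=\prod_{p\le s}\Big(1-\frac1p\Big),\qquad \Gamma_s=\prod_{p>s}\gamma_p .
\]
Then $\theta_sI_s\le1$ and $\theta_sW_s\le1$. Since $\gamma_p\ge1-p^{-2}$, we also have $\Gamma_s\ge1-1/s$.

For $k=3$, the first half of the next lemma is from \cite{McNew}. We give the proof because we need it for all lengths.

\begin{lemma}\label{sandwich}
For every integer $s\ge2$,
\[
\Gamma_s\theta_sI_s\le\oa\le\theta_sI_s,\qquad
\Gamma_s\theta_sW_s\le\alpha\le\theta_sW_s .
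\]
The last bound also holds for upper logarithmic density. These statements remain true for any length $k\ge3$ and either kind of ratio, with $h_s$, $I_s$, $W_s$ defined accordingly and $\Gamma_s$ unchanged.
\end{lemma}

\begin{proof}
Let $b$ range over the integers with no prime factor $p\le s$. The sets $bS^s$ partition $\N$. If $A$ is progression-free, dominated convergence gives
\[
|A\cap[1,N]|\le\sum_{b\le N}h_s(N/b)=\sum_{n\in J_s}\#\{b\le N/n\}=(\theta_sI_s+o(1))N.
\]
Likewise $\sum_{n\in A,\,n\le N}1/n\le W_s\sum_{b\le N}1/b=(\theta_sW_s+o(1))\log N$. This proves the upper bounds.

Now require also that $b\in G_3^*$. These $b$ have density $\Gamma_s\theta_s$. If each $F_b\subset S^s$ is progression-free, then so is $\bigcup_b bF_b$. Indeed, the values of $b$ along a progression are themselves in geometric progression, so they are constant. Taking all $F_b$ equal proves the lower bound for $\alpha$. Taking $F_b$ extremal in $S^s_{N/b}$ gives a progression-free set $A_N\subset[1,N]$ of size $(\Gamma_s\theta_sI_s+o(1))N$.

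Fix $0<\epsilon<1$, choose integers $N_j>(N_{j-1}/\epsilon)^2$, and take the union of the blocks $A_{N_j}\cap(\epsilon N_j,N_j]$. A progression which ends in block $j$ but starts earlier has ratio greater than $\epsilon N_j/N_{j-1}>N_{j-1}/\epsilon$. It then has only one term in block $j$ and only one in $[1,N_{j-1}]$, which is impossible. So the union is progression-free, and its upper density is at least $\Gamma_s\theta_sI_s-\epsilon$.
\end{proof}

Write $E_s=S^s\setminus J_s$. The least number of elements which a progression-free set can omit from $S^s_x$ is $|E_s\cap[1,x]|$. We use the following computation.

\begin{prop}[{McNew \cite[Section 4]{McNew}}]\label{tables}
The elements of $E_3$ up to $5832$ are
\begin{gather*}
4,9,16,18,32,36,64,81,96,128,144,192,243,256,288,384,486,512,576,729,864,\\
972,1024,1296,1458,1728,1944,2048,2304,2592,3072,3888,4096,4374,5184,5832.
\end{gather*}
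The elements of $E_5$ up to $540$ are
\begin{gather*}
4,9,16,18,20,25,32,36,50,60,64,75,80,96,100,108,128,144,150,160,\\
192,200,225,240,243,256,300,320,324,384,400,432,480,500,512,540.
\end{gather*}
The elements of $E_7$ up to $150$ are
\begin{gather*}
4,9,16,18,20,25,28,32,36,49,50,60,64,72,75,\\
81,96,98,100,108,112,126,128,144,147,150.
\end{gather*}
\end{prop}

\section{Lower Bounds}\label{lower}

The bound $0.730027$ uses only the first list of Proposition \ref{tables}. The other lists are short, but each can be continued using the one before it.

\begin{theorem}\label{lowerthm}
$\oa>0.73605$.
\end{theorem}

\begin{proof}
Call a nondecreasing sequence $L$ \emph{$s$-admissible} if, for every $x$, it has at most $h_s(x)$ terms in $[1,x]$. Equivalently, its $j$th term is at least the $j$th element of $J_s$. Define its \emph{value} to be $\Gamma_s\theta_s\sum_{n\in L}1/n$. By Lemma \ref{sandwich}, this is a lower bound for $\oa$. We use two operations.

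First, let $s'<s$ be consecutive primes. If the sets $F_i\subset S^{s'}$ are progression-free, then so is $\bigcup_{i\in A_3^*}s^iF_i$. Thus an $s'$-admissible sequence $L$ \emph{lifts} to the $s$-admissible sequence obtained by sorting the numbers $s^in$, with $i\in A_3^*$ and $n\in L$. The value is unchanged, because $(1-1/s)\sum_{i\in A_3^*}s^{-i}=\gamma_s$. Second, we may replace the first $j$ terms of an $s$-admissible sequence by the first $j$ elements of $J_s$.

Start with $J_3\cap[1,5832]$, whose elements are
\begin{gather*}
1,2,3,6,8,12,24,27,48,54,72,108,162,216,324,\\
432,648,768,1152,1536,2187,2916,3456,4608.
\end{gather*}
Their reciprocal sum exceeds $2.371411$. Lift to $s=5$ and replace the first $33$ terms by $J_5\cap[1,540]$. The effect is to exchange
\[
60,108,240,324,432,540,625,648\quad\text{for}\quad45,81,90,180,288,405,450,486,
\]
which increases the reciprocal sum by more than $0.020966$. Lift to $s=7$ and replace the first $32$ terms by $J_7\cap[1,150]$. This exchanges $72,81,162$ for $63,80,140$, a gain of more than $0.003108$. Since $\Gamma_3>0.923535$, $\Gamma_5>0.95438$ and $\Gamma_7>0.97143$,
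\[
\oa\ge\frac{\Gamma_3}{3}(2.371411)+\frac{4\Gamma_5}{15}(0.020966)+\frac{8\Gamma_7}{35}(0.003108)>0.73605.\qedhere
\]
\end{proof}

\section{Upper Bounds}\label{upper}

We first extend the lists of exclusions, using a recursive form of an argument in \cite{McNew}. For $s=3,5,7$, let $e_s(x)$ count the listed elements of $E_s$ up to $x$, except in the following ranges, where we set
\begin{align*}
e_3(x)&=e_3(x/2)+4 &&(x\ge8192),\\
e_5(x)&=e_5(x/5)+e_3(x) &&(x\ge720),\\
e_7(x)&=e_7(x/7)+e_5(x) &&(x\ge192).
\end{align*}

\begin{lemma}\label{recursion}
A progression-free set omits at least $e_s(x)$ elements of $S^s_x$. Moreover,
\[
\theta_7\int_1^\infty\frac{e_7(x)}{x^2}\,dx>0.23006.
\]
\end{lemma}

\begin{proof}
Among nine consecutive integers, any six contain a three-term arithmetic progression. Hence at least four of $1,3,\dots,3^8$ are omitted, and these numbers lie outside $2S^3_{x/2}$. We also have the disjoint unions $S^5_x=5S^5_{x/5}\cup S^3_x$ and $S^7_x=7S^7_{x/7}\cup S^5_x$. The first claim follows by induction.

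The integral of $e_s(x)/x^2$ is the sum of the reciprocals of the jumps of $e_s$, counted with multiplicity. It is finite because $e_s(x)\le|S^s_x|$. Let $T_s$ be the contribution of the jumps beyond the listed ones. Just below the three thresholds, the right sides of the recursions equal $32+4$, $17+19$ and $6+20$. These are the lengths of the three lists, so each further jump of a right side is a new jump of $e_s$. Writing $\Sigma_s(y)$ for the sum of $1/n$ over the listed $n\in E_s$ with $n\ge y$, we get
\begin{align*}
T_3&=\tfrac12(\Sigma_3(4096)+T_3),\\
T_5&=\tfrac15(\Sigma_5(144)+T_5)+\Sigma_3(729)+T_3,\\
T_7&=\tfrac17(\Sigma_7(28)+T_7)+\Sigma_5(192)+T_5.
\end{align*}
In order of appearance, the five sums exceed $0.000837$, $0.071554$, $0.009813$, $0.291981$ and $0.051692$. Therefore $T_5>0.031201$ and $T_7>0.145371$. Since $\Sigma_7(1)>0.861147$ and $\theta_7=8/35$, the second claim follows.
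\end{proof}

When $x$ is small, several elements of $S^7_x$ play no part in forcing these exclusions. Define $u(a)$ for ten values of $a$ by
\[
\begin{array}{c|cccccccccc}
a&1&2&3&5&6&7&10&14&15&21\\ \hline
u(a)&4&4&9&20&16&28&20&28&25&49
\end{array}
\]
and call $a$ \emph{spare at $x$} if $a\le x<u(a)$.

\begin{lemma}\label{spare}
A progression-free set omits at least $e_7(x)$ elements of $S^7_x$ which are not spare at $x$.
\end{lemma}

\begin{proof}
For $x<4$ we have $e_7(x)=0$, and for $x\ge49$ nothing is spare. For $4\le x<9$ use $\{1,2,4\}$. For $9\le x<16$ use $\{1,3,9\}$ and $\{2,4,8\}$. For $16\le x<25$ use $S^3_x$, together with $\{5,10,20\}$ if $x\ge20$. For $25\le x<49$ use $S^5_x$, together with $\{7,14,28\}$ if $x\ge28$. In each case the sets are disjoint and contain no spare element, and they force $e_7(x)$ exclusions by Proposition \ref{tables}.
\end{proof}

Nathanson and O'Bryant \cite{NO} packed disjoint progressions of ratios $5/3$ and $7/5$ among the integers left unused by ratio $2$. We use the spare elements in a similar spirit, but allow the progressions to overlap according to a complete graph on a set of primes.

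\begin{lemma}\label{clique}
Let $P$ be a finite set of primes and let $m\in\N$. A progression-free set omits at least $|P|-1$ elements of $\{mpq:p,q\in P\}$.
\end{lemma}

\begin{proof}
Suppose the set contains $j$ of the numbers $mp^2$. Whenever it contains $mp^2$ and $mq^2$ with $p\ne q$, it omits $mpq$. So it omits at least $|P|-j+\binom j2\ge|P|-1$ elements.
\end{proof}

\begin{theorem}\label{upperthm}
$\oa<0.765$.
\end{theorem}

\begin{proof}
Let $A\subset[1,N]$ be progression-free. Write each $n\le N$ as $ab$ with $a\in S^7$ and $(b,210)=1$, and call $n$ spare if $a$ is spare at $N/b$. By Lemmas \ref{recursion} and \ref{spare}, the number of non-spare integers omitted from $A$ is at least
\begin{equation}\label{nonspare}
\sum_b e_7(N/b)\ge(0.23006+o(1))N.
\end{equation}

For each of the ten values of $a$ and each $c$ coprime to $210$, let $P(a,c)$ consist of the primes $p\ge11$ such that
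\[
N/u(a)<p^2c\le N/a\quad\text{and $c$ has no prime factor less than $p$}.
\]
Put $Q(a,c)=\{apqc:p,q\in P(a,c)\}$. Since $pqc$ lies between $p^2c$ and $q^2c$, every element of $Q(a,c)$ is a spare integer at most $N$. The sets $Q(a,c)$ are pairwise disjoint. Indeed, $a$ is the $7$-smooth part of $apqc$, and $p,q$ are the two least prime factors of the remaining part, counted with multiplicity.

The set $P(a,c)$ consists of all the primes in an interval. By Lemma \ref{clique}, $A$ therefore omits at least one element of $Q(a,c)$ for each pair of consecutive primes in $P(a,c)$. Fix consecutive primes $11\le p<q$. Both lie in $P(a,c)$ exactly when $c$ has no prime factor at most $p$ and
\[
\frac{N}{u(a)p^2}<c\le\frac{N}{aq^2}.
\]
The number of such $c$ is at least
\[
\theta_p\Big(\frac1{aq^2}-\frac1{u(a)p^2}\Big)N+O(1).
\]
We sum over $a$ and over the twenty pairs $(p,q)=(11,13),(13,17),\dots,(89,97)$. Here
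\[
\sum_a\frac1a=\frac{92}{35},\qquad\sum_a\frac1{u(a)}<0.90545,
\]
\[
\sum_{(p,q)}\frac{\theta_p}{q^2}>0.003688,\qquad
\sum_{(p,q)}\frac{\theta_p}{p^2}<0.005195.
\]
So $A$ omits at least $0.00499N+O(1)$ spare integers. Adding \eqref{nonspare} gives $|A|\le(0.76495+o(1))N$.
\end{proof}

Theorems \ref{lowerthm} and \ref{upperthm} prove Theorem \ref{main}.

\section{Computing the Constants}\label{computing}

McNew's bound for the time needed to find $\oa$ to within $\epsilon$ is more than doubly exponential in $1/\epsilon$. Rankin's standard upper bound method for smooth numbers reduces it. For integer ratios, an error term of the corresponding strength appears in \cite{McNew2}.

\begin{prop}
For $0<\epsilon<1/10$, each of $\oa,\alpha,\ob,\beta$ can be computed to within $\epsilon$ in time $\exp\exp\big(O(\log^2(1/\epsilon))\big)$.
\end{prop}

\begin{proof}
Take $s=\lceil2/\epsilon\rceil$. By Lemma \ref{sandwich} it suffices to find $\theta_sI_s$ and $\theta_sW_s$ to within $\epsilon/2$. With $\eta=1/\log s$,
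\[
\theta_s\sum_{n\in S^s,\ n>x}\frac1n\le x^{-\eta}\prod_{p\le s}\frac{1-p^{-1}}{1-p^{\eta-1}}\ll x^{-\eta},
\]
because $\sum_{p\le s}(p^\eta-1)/p\ll\eta\sum_{p\le s}(\log p)/p\ll1$. We may therefore discard all $n>x$ for a suitable $x=\exp(O(\log^2s))$, and examine every subset of $S^s_x$.
\end{proof}

\section{Sets with Asymptotic Density}\label{density}

Every integer outside $G_3^*$ is the last term of a progression whose other terms lie in $G_3^*$. Any gain over Rankin's set can therefore be charged to elements of that set which have been given up. To keep the charges small, we treat the nine integers $b,2b,\dots,2^8b$ together.

Let $\mathcal F$ be the family of subsets of $\{0,\dots,8\}$ with no three-term arithmetic progression, and put $w(F)=\sum_{e\in F}2^{8-e}$. Each weight exceeds the sum of all later ones. Hence the heaviest member of $\mathcal F$ inside a given set is found by choosing elements greedily in increasing order. In particular $w(F)\le w(\{0,1,3,4\})=432$.

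We abbreviate $\{0,1,3,4\}$ to $0134$, and so on. The \emph{type} of $F\in\mathcal F$ is the first row label in Table \ref{types} which is a subset of $F$. The numbers $\delta(F),V(F),U(F),U'(F)$ are read from that row.

\begin{table}[H]
\caption{}\label{types}
\centering
\begin{tabular}{|l|rr|rrrrrr|rr|}
\hline
type&$\delta$&$V$&0134&013&014&015&01&0&$U$&$U'$\\ \hline
0134&0&0&0&16&32&16&48&176&0&0\\
013&13&40&19&19&51&51&51&177&19&19\\
0145&24&76&32&52&40&20&52&180&32&32\\
014&28&76&36&52&44&24&52&180&36&36\\
015&35&76&49&52&51&54&54&180&49&49\\
01&42&105&54&54&54&54&54&180&54&54\\ \hline
023&72&180&3&67&131&67&195&202&90&195\\
02&100&180&76&76&204&204&204&204&128&204\\
03&126&180&145&209&177&99&209&216&169&209\\
04&150&180&196&208&204&216&216&216&196&216\\
0&163&180&216&216&216&216&216&216&216&216\\
12&216&432&13&269&13&269&269&419&239&269\\
1&252&432&306&306&306&306&306&432&306&306\\
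2&324&432&76&332&204&397&397&419&321&397\\
$\varnothing$&378&432&432&432&432&432&432&432&432&432\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{local}
Every $F\in\mathcal F$ satisfies $w(F)\le432-\delta(F)$. Suppose $F_0,F_1,F_2\in\mathcal F$ and $e_0+e_2=2e_1$ has no solution with $e_i\in F_i$. Then
\[
w(F_2)\le U(F_1)+V(F_0).
\]
If only solutions with $e_0\le e_1$ are excluded, the same holds with $U'$ in place of $U$.
\end{lemma}

\begin{proof}
The heaviest sets of the fifteen types are, in order,
\begin{gather*}
0134,\ 01378,\ 0145,\ 0146,\ 01568,\ 0167,\ 0235,\ 0256,\\
0347,\ 0457,\ 0568,\ 1245,\ 1346,\ 2356,\ 3467.
\end{gather*}
Their weights are $432-\delta$.

In the middle block of Table \ref{types}, the entry in row $Y$ and column $X$ is the weight of the greedy subset of
\[
\{0,\dots,8\}\setminus\{2e_1-e_0:e_0\in X,\ e_1\in Y\}.
\]
It bounds $w(F_2)$ whenever $X\subset F_0$ and $Y\subset F_1$. If $0\notin F_0$, then $V(F_0)=432$ and there is nothing to prove. Otherwise let $X$ be the first column label contained in $F_0$. For the six columns, $V(F_0)$ equals $0,40,76,76,105,180$ respectively. In every row, $U$ is the largest of the six entries after these numbers are subtracted. This proves the inequality.

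For the last assertion, note that columns $01$ and $0$ use only pairs with $e_0\le e_1$. This settles the last nine rows, where $U'$ is the entry in column $01$ and $U'\ge U$. In the first six rows, the only relevant pairs with $e_0>e_1$ are $(e_0,e_1)=(4,3),(5,3),(5,4)$. The first two exclude $2$ and $1$, which are already excluded by $(0,1)$ and $(1,1)$. The third affects only column $015$. There we use column $01$ instead, whose entries in these rows are at most $54<76$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{natural}]
We treat rational ratios; for integer ratios, replace $U$ by $U'$ throughout. Fix $s\ge7$, let $A\subset S^s$ be progression-free, and put
\[
\mathcal Q=\{p^{3^i}:p\le s,\ i\ge0\}\setminus\{2,8\}.
\]
For finite $R\subset\mathcal Q$ let $m_R=\prod_{q\in R}q$. Expanding the prime exponents in base $3$ shows that each element of $S^s$ is uniquely of the form $2^eb$, where $0\le e\le8$ and $b=m_Rm_{R'}$ with $R'\subset R$. The set $F(b)=\{0\le e\le8:2^eb\in A\}$ belongs to $\mathcal F$.

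Suppose $R'\ne\varnothing$. If $e_0+e_2=2e_1$ with $0\le e_i\le8$, then
\[
2^{e_0}m_{R\setminus R'},\qquad2^{e_1}m_R,\qquad2^{e_2}m_Rm_{R'}
\]
is a geometric progression with ratio $2^{e_1-e_0}m_{R'}$. This ratio is not $1$, since $m_{R'}$ either has an odd prime factor or is at least $2^9$. It is an integer when $e_0\le e_1$. Lemma \ref{local} gives
\[
w(F(m_Rm_{R'}))\le U(F(m_R))+V(F(m_{R\setminus R'})).
\]
Divide by $m_Rm_{R'}$ and sum. The coefficients of $U(F(m_R))$ and $V(F(m_R))$ are $M_R/m_R$ and $B_R/m_R$, where
\[
M_R=\prod_{q\in R}\Big(1+\frac1q\Big)-1,\qquad
B_R=\prod_{q\in\mathcal Q\setminus R}\Big(1+\frac1{q^2}\Big)-1.
\]
Adding the terms with $R'=\varnothing$, we obtain
\[
256\sum_{n\in A}\frac1n\le\sum_R\frac{432+\Psi_R}{m_R},
\qquad\Psi_R=\max\,(UM_R+VB_R-\delta),
\]
with the maximum taken over the rows of Table \ref{types}.

Choose $R$ at random with probability proportional to $1/m_R$. Each $q\in\mathcal Q$ then belongs to $R$ independently with probability $1/(q+1)$. As $432/256=(1+\frac12)(1+\frac18)$, we have shown that
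\begin{equation}\label{expect}
\theta_sW_s\le\Big(1+\frac{\E\Psi_R}{432}\Big)\prod_{p\le s}\gamma_p .
\end{equation}
It remains to bound $\E\Psi_R$ uniformly in $s$.

We first handle the elements $q\ge11$ of $\mathcal Q$. Put
\[
\xi=\prod_{q\in R,\ q\ge11}\Big(1+\frac1q\Big)-1,\qquad
\sigma_j=\sum_{q\in\mathcal Q,\ q\ge11}\frac1{q^j(q+1)}.
\]
Even with all primes allowed in the definition of $\mathcal Q$, we have
\begin{gather}
\sigma_1<0.0305,\qquad\sigma_2<0.00174,\qquad\sigma_3<0.000124,\nonumber\\
\prod_{q\in\mathcal Q,\ q\ge11}(1+q^{-2})<1.03264.\label{Bbound}
\end{gather}
Thus $\E\xi\le e^{\sigma_1}-1<0.031$. To estimate the third moment, expand $\xi^3$ as a sum over triples of nonempty sets of elements $q$. An element lying in exactly $j\ge1$ of the three sets contributes a factor $1/(q^j(q+1))$ to the expectation. From each triple choose a minimal collection of elements meeting all three sets. Its multiplicities are $(3)$, $(2,1)$, $(2,2)$ or $(1,1,1)$. Summing freely over the other elements gives
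\[
\E\xi^3\le(\sigma_3+3\sigma_1\sigma_2+3\sigma_2^2+\sigma_1^3)\,e^{3\sigma_1+3\sigma_2+\sigma_3}<0.00036.
\]

Now condition on $R\cap\{3,5,7\}$, which is independent of $\xi$. In each of the eight cases we have $M_R=M_0+(1+M_0)\xi$ and, by \eqref{Bbound}, $B_R\le B_0$, with $M_0$ and $B_0$ as in Table \ref{cases}.

\begin{table}[H]
\caption{}\label{cases}
\centering
\begin{tabular}{|c|c|c|c|rrr|rrr|}
\hline
&&&&\multicolumn{3}{c|}{rational ratio}&\multicolumn{3}{c|}{integer ratio}\\
$R\cap\{3,5,7\}$&probability&$M_0$&$B_0$&$\lambda_0$&$\lambda_1$&$\lambda_3$&$\lambda_0$&$\lambda_1$&$\lambda_3$\\ \hline
$\varnothing$&105/192&0&0.218&0&0&175&0&0&1030\\
3&35/192&1/3&0.096&0&0&860&10.3&260&120\\
5&21/192&1/5&0.171&0&0&540&0&200&1200\\
7&15/192&1/7&0.194&0&0&420&0&100&3300\\
3, 5&7/192&3/5&0.054&0.6&50&6700&55&312&370\\
3, 7&5/192&11/21&0.074&0&30&3500&44&298&270\\
5, 7&3/192&13/35&0.148&0&30&1600&28&268&160\\
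3, 5, 7&1/192&29/35&0.033&22&450&7600&96&357&1300\\ \hline
\end{tabular}
\end{table}

We claim that in each case
\begin{equation}\label{cubic}
\Psi_R\le\lambda_0+\lambda_1\xi+\lambda_3\xi^3 .
\end{equation}
For a row of Table \ref{types}, put
\[
y=\lambda_0+\delta-UM_0-VB_0,\qquad z=U(1+M_0)-\lambda_1.
\]
We need $z\xi\le y+\lambda_3\xi^3$ for all $\xi\ge0$. By the inequality of arithmetic and geometric means, applied to $y/2$, $y/2$ and $\lambda_3\xi^3$, this holds provided that
\[
y\ge0\quad\text{and}\quad4z^3\le27\lambda_3y^2.
\]
Substituting the entries of the two tables verifies both conditions in every case. For example, for rational ratios the case $\{3,5\}$ and the row $03$ give $y=15.48$, $z=220.4$ and $4z^3/(27y^2)<6620$.

Taking expectations in \eqref{cubic} gives $\E\Psi_R<0.5724$ for rational ratios and $\E\Psi_R<9.5$ for integer ratios. Let $s\to\infty$ in \eqref{expect} and apply Lemma \ref{sandwich}. We obtain
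\[
\alpha\le d(G_3^*)\Big(1+\frac{0.5724}{432}\Big)<0.7207,\qquad
\beta\le d(G_3^*)\Big(1+\frac{9.5}{432}\Big)<0.7356,
\]
and the same bounds for upper logarithmic density.
\end{proof}

\section{Longer Progressions}\label{longer}

Fix $k\ge3$ and one of the two kinds of ratio. In this section, ``progression-free'' and the notation of Section \ref{smooth} refer to these $k$-term progressions. The point is that no single set is extremal at every scale.

\begin{lemma}\label{notnested}
There is an integer $X=X(k)$ with the following property. For every progression-free $F\subset\N$ there is an integer $n\le X$ such that $F\cap[1,n]$ is not a largest progression-free subset of $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $A_k^*$ be the set of nonnegative integers chosen greedily to avoid $k$-term arithmetic progressions. It contains $0,\dots,k-2$ but not $k-1$. Let $G_k^*$ be the set of integers whose prime exponents all lie in $A_k^*$, as in \cite{Rankin,BG}. This set is progression-free. If $n\notin G_k^*$, then for each prime $\ell$ with $v_\ell(n)\notin A_k^*$ there is $d_\ell>0$ such that $v_\ell(n)-jd_\ell\in A_k^*$ for $1\le j<k$. With $r=\prod\ell^{d_\ell}$, the numbers $n/r,\dots,n/r^{k-1}$ lie in $G_k^*$. Hence $G_k^*$ is the greedy progression-free set for either kind of ratio.

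By Bertrand's postulate there are primes $p<q$ with $q^{k-2}<p^{k-1}$. Put $X=p^{k-1}q$, so that $q^{k-1}<X<q^k$. If $F\cap[1,n]$ were largest for every $n\le X$, then by induction $F$ would agree with the greedy set up to $X$. It therefore suffices to show that the larger set
\[
F'=\big((G_k^*\cap[1,X])\setminus\{q\}\big)\cup\{q^{k-1},X\}
\]
is progression-free.

Consider a progression in $F'$. If a prime $\ell$ occurs in its ratio, then some term has its $\ell$-exponent outside $A_k^*$. So either $\ell=p$ and $X$ is a term, or $\ell=q$ and $q^{k-1}$ is a term. If just one of the two new numbers is a term, the progression must be $q,pq,\dots,p^{k-1}q$ or $1,q,\dots,q^{k-1}$, and both contain the deleted number $q$. If both new numbers occur, they are the last two terms, because their quotient $p^{k-1}/q^{k-2}$ is not a perfect power of a rational number. The preceding term would be $q^{2k-3}/p^{k-1}$, which is not an integer.
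\end{proof}

\begin{proof}[Proof of Theorem \ref{allk}]
Let $s\ge X$ and let $F\subset S^s$ be progression-free. We have $|F\cap[1,x]|\le h_s(x)$ for all $x$. By Lemma \ref{notnested}, the inequality is strict on some interval $[n,n+1)$ with $n\le X$. Integrating against $dx/x^2$ and taking the supremum over $F$ gives
\[
W_s\le I_s-\frac1{X(X+1)}.
\]
Lemma \ref{sandwich} now yields
\[
\alpha^{(k)}\le\theta_sI_s-\frac{\theta_s}{X(X+1)}\le\oa^{(k)}+\frac1s-\frac{\theta_s}{X(X+1)}.
\]
By Mertens' theorem $\theta_s\gg1/\log s$, so the right side is less than $\oa^{(k)}$ for large $s$. The same argument applies to $\beta^{(k)}$ and $\ob^{(k)}$.
\end{proof}

\section{Open Questions}

We have not found the exact value of any of the four constants, and Theorem \ref{main} leaves the second decimal place of $\oa$ undetermined. The configurations of Section \ref{upper} use only ratios of nearby primes. Progressions which link a large prime to the primes $2,3,5,7$ are not yet taken into account.

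\begin{question}
Is $\oa<3/4$?
\end{question}

Our comparisons between integer and rational ratios are numerical, and so are confined to three-term progressions.

\begin{question}
Is $\alpha^{(k)}<\beta^{(k)}<\oa^{(k)}<\ob^{(k)}$ for every $k\ge3$?
\end{question}

\end{document}
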